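# The quasi-flat rank of spotted disk and sphere graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest dimension of a quasi-flat in the disk graph of a handlebody, and in the sphere graph of its double, for every genus $g\ge2$ and every number of spots. With one spot it is exactly two, which answers a question of Hamenstädt. With two spots there are quasi-flats of every dimension. With at least three spots the sphere graph is bounded, and the disk graph is uniformly hyperbolic but is not quasi-isometrically embedded in the curve graph.

## 1. Introduction

Let $H$ be a handlebody of genus $g\ge 2$, with boundary $S$ and double $M=\#_g\,S^2\times S^1$. Put $F=\pi_1H=\pi_1M$. Mark $m\ge0$ points of $S$, called *spots*.

A disk in $H$ is *essential* if its boundary does not bound a disk in $S$ containing at most one spot. A sphere in $M$ is *essential* if it does not bound a ball containing at most one spot. The vertices of the *disk graph* $\mathcal{DG}_m$ and of the *sphere graph* $\mathcal{SG}_m$ are the essential disks and spheres, up to isotopy avoiding the spots. Edges join vertices with disjoint representatives. These graphs are connected.

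The *rank* of a graph is the supremum of those $n$ for which it contains a quasi-isometrically embedded $\mathbb R^n$.

### Previous results

* **No spots.** Both graphs are hyperbolic, by Masur–Schleimer [MS] and Handel–Mosher [HM1], and have rank one. The asymptotic dimension of $\mathcal{DG}_0$ is at most quadratic in $g$ [H3]; see also [FS].
* **One spot.** Hamenstädt [H1] proved that $\mathcal{DG}_1$ has rank at least two, and that the same holds for $\mathcal{SG}_1$ if $g$ is even. She left open the case of odd $g$, and whether $\mathcal{DG}_1$ has quasi-flats of dimension greater than two. Handel and Mosher [HM3] also point out that the pointed free splitting complex, an algebraic model of $\mathcal{SG}_1$, is not hyperbolic.
* **Two spots.** Hamenstädt [H2] proved that $\mathcal{DG}_2$ has rank at least two, and at least three if $g$ is even. Using a construction of Sabalka–Savchuk [SS], she proved that $\mathcal{SG}_2$ has infinite rank if $g\ge4$.
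* **Three or more spots.** It is conjectured in [H1] that $\mathcal{DG}_m$ is quasi-isometrically embedded in the curve graph.

### New results

**Theorem A.** *For every $g\ge2$ the ranks are as follows.*

| | $m=0$ | $m=1$ | $m=2$ | $m\ge3$ |
|---|---|---|---|---|
| $\mathcal{DG}_m$ | $1$ | $2$ | $\infty$ | $1$ |
| $\mathcal{SG}_m$ | $1$ | $2$ | $\infty$ | $0$ |

*Each of these graphs is hyperbolic if and only if $m\notin\{1,2\}$.*

The column $m=0$ is known. The rest follows from the next three theorems.

**Theorem B (one spot).** *Let $g\geq 2$, and let $\mathcal G$ stand for $\mathcal{DG}$ or $\mathcal{SG}$.*

1. *Every compact subset of every asymptotic cone of $\mathcal G_1$ has topological dimension at most two. In particular, $\mathbb R^3$ does not embed quasi-isometrically in $\mathcal G_1$.*
2. *$\operatorname{asdim}\mathcal G_1\le\operatorname{asdim}\mathcal G_0+1$. In particular, $\mathcal{DG}_1$ has finite asymptotic dimension.*
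3. *$\mathbb R^2$ embeds quasi-isometrically in $\mathcal G_1$.*

Part (3) is Hamenstädt's theorem, except for sphere graphs of odd genus.

**Theorem C (two spots).** *For all $g\ge2$ and $n\ge1$, both $\mathcal{DG}_2$ and $\mathcal{SG}_2$ contain a quasi-isometrically embedded $\mathbb R^n$. In particular, both have infinite asymptotic dimension.*

**Theorem D (three or more spots).** *Let $g\ge2$ and $m\ge3$.*

1. *$\mathcal{DG}_m$ is hyperbolic, with a constant independent of $g$ and $m$.*
2. *$\mathcal{DG}_m$ contains a bi-infinite quasi-geodesic which is bounded in the curve graph of the spotted surface. Thus the conjecture of [H1] fails.*
3. *$\mathcal{SG}_m$ has diameter at most $6$.*

### Standard facts

We identify an essential disk with its boundary, called a *meridian*. Meridians are the essential simple closed curves of the spotted surface which are null-homotopic in $H$. Two disks can be made disjoint exactly when their boundaries can. Hence point-pushing maps act on $\mathcal{DG}_m$ by isometries. Doubling disks defines a $1$-Lipschitz map $\mathcal{DG}_m\to\mathcal{SG}_m$.

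An element of $F$ is *separable* if it lies in a proper free factor. We use two classical facts.

* **(W)** (Whitehead; see [St].) A nontrivial element of $F$ is non-separable if and only if, in some basis, the Whitehead graph of its cyclic reduction is connected and has no cut vertex.
* **(L)** ([Ly], [St].) A simple closed curve on $S$ which represents a separable element is disjoint from some meridian of the unspotted handlebody.

## 2. One spot

We view $\mathcal G_1$ as a family of trees over $\mathcal G_0$, as Kent, Leininger and Schleimer [KLS] do for curve complexes. The trees are distorted, but Lemma 2.3 will show that they remain one-dimensional at every scale.

### 2.1. A family of trees

Let $N=S$ in the disk case and $N=M$ in the sphere case. Let $p$ be the spot, let $\Gamma=\pi_1(N,p)$, and fix a lift $\tilde p$ in the universal cover $\tilde N$.

A *wall* is a meridian, respectively an essential sphere, of the *unspotted* manifold. A *system* is a nonempty finite union of disjoint, pairwise non-isotopic walls.

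For a system $\sigma$, let $T_\sigma$ be the tree dual to its preimage in $\tilde N$. Every vertex has valence at least three, and the action of $\Gamma$ is cocompact, hence minimal. In the sphere case, edge stabilizers are trivial and vertex stabilizers are proper free factors, possibly trivial. An inclusion $\tau\subset\sigma$ gives an equivariant *collapse map* $T_\sigma\to T_\tau$. Collapse maps preserve medians of triples of vertices.

An ambient isotopy from $\sigma$ to $\sigma'$ lifts to $\tilde N$ and induces an equivariant isomorphism $T_\sigma\to T_{\sigma'}$. There is only one such isomorphism. Indeed, if an automorphism of $T_\sigma$ commutes with $\Gamma$, then its fixed set or axis is $\Gamma$-invariant, and so is the whole tree. Since the tree is not a line, the automorphism is trivial. Thus the trees and collapse maps depend only on isotopy classes.

Let $Y$ be the graph of isotopy classes of systems, with edges given by proper inclusion. It is quasi-isometric to $\mathcal G_0$, hence hyperbolic.

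Let $X$ be the disjoint union of the trees $T_\sigma$, for $\sigma$ a vertex of $Y$, with an extra edge joining each vertex to each of its images under proper collapse maps. We call the tree edges *vertical* and the extra edges *horizontal*. Write $d$ for the distance in $X$, and $\pi:X\to Y$ for the natural $1$-Lipschitz projection.

**Lemma 2.1.** *$X$ is quasi-isometric to $\mathcal G_1$.*

*Proof.* A system $\sigma$ missing $p$ determines a vertex of $T_\sigma$, namely the complementary region containing $\tilde p$. Every vertex of $X$ arises in this way, since any point of $\tilde N$ can be dragged to $\tilde p$ by the lift of an isotopy of $N$.

Suppose $\sigma$ and $\sigma'$ determine the same vertex. Choose an isotopy from the identity to a diffeomorphism $h$ with $h\sigma=\sigma'$, and let $\tilde h$ be the resulting lift. Then $\tilde h(\tilde p)$ and $\tilde p$ lie in the same region for $\sigma'$. After a further isotopy supported off $\sigma'$, we have $\tilde h(\tilde p)=\tilde p$. The track of $p$ under the whole isotopy is now null-homotopic. Homotopy lifting for the evaluation fibration $\operatorname{Diff}(N)\to N$ shows that $h$ is isotopic to the identity relative to $p$.

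So the vertices of $X$ are the systems missing $p$, up to isotopy relative to $p$. Horizontal edges correspond to inclusions. A vertical edge corresponds to sliding one wall across $p$, which replaces that wall by a disjoint parallel copy.

The vertices of $\mathcal G_1$ are the systems with one wall, and they are $1$-dense among the vertices of $X$. Choosing a wall from each system gives a $1$-Lipschitz left inverse $X\to\mathcal G_1$ to their inclusion.

Finally, take two adjacent vertices of $\mathcal G_1$. If they are not isotopic in $N$, their union is a system, so their distance in $X$ is at most two. Otherwise they cobound a product region. This region must contain $p$, so they are joined by a vertical edge. ∎

### 2.2. Sections

A *section* $\xi$ is a choice of a vertex $\xi(\sigma)\in T_\sigma$ for every $\sigma$, compatible with all collapse maps. It defines a $1$-Lipschitz map $Y\to X$. The next two lemmas adapt ideas from Mosher's quasi-isometric sections [Mo] and Mitra's ladder retractions [Mi].

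**Lemma 2.2.** *Every vertex of $X$ lies on a section.*

*Proof.* In the disk case, fix a hyperbolic metric on $S$ and represent systems by geodesics. The points of $\tilde S$ which lie on no lift of a simple closed geodesic are dense. Each such point $z$ defines a section: let $\xi(\sigma)$ be the region containing $z$. Every region contains such a point.

In the sphere case, fix a non-separable $c\in F$. For example, by (W) we may take the product of the squares of a basis. Every conjugate of $c$ acts as a translation along an axis in every $T_\sigma$.

Distinct conjugates $u,v$ of $c$ have distinct attracting ends in every $T_\sigma$. Otherwise, as they have the same translation length, $u^{-1}v$ would fix a ray, although edge stabilizers are trivial. The lines joining pairs of these attracting ends form an invariant subtree, so they cover $T_\sigma$. Hence every direction at every vertex contains one of these ends.

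Given a vertex $x\in T_\sigma$, choose conjugates $u_1,u_2,u_3$ of $c$ whose attracting ends lie in three different directions at $x$. For every $\tau$, let $\xi(\tau)$ be the center of their three attracting ends in $T_\tau$. Then $\xi(\sigma)=x$. For any vertex $y\in T_\tau$ and all large $k$,
$$\xi(\tau)=\operatorname{median}(u_1^ky,u_2^ky,u_3^ky).$$
Therefore $\xi$ is compatible with collapse maps. ∎

It follows that, for all vertices $x\in X$ and $\sigma\in Y$,
$$d(x,T_\sigma)=d_Y(\pi x,\sigma).\tag{1}$$

For $x,y\in T_\sigma$, write $[x,y]$ for the segment joining them in $T_\sigma$. It need not be a geodesic of $X$.

**Lemma 2.3.** *If $x,y$ are vertices of $T_\sigma$ and $z,z'$ are vertices of $[x,y]$, then $d(z,z')\le d(x,y)$.*

*Proof.* Assume the vertices occur in the order $x,z,z',y$. Choose sections $\xi,\xi'$ through $z,z'$. For a vertex $w\in T_\tau$, put
$$R(w)=\operatorname{median}\big(w,\xi(\tau),\xi'(\tau)\big)\in T_\tau .$$
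On each tree, $R$ is the nearest-point projection to a segment, so it does not stretch vertical edges. It commutes with collapse maps, so it sends horizontal edges to horizontal edges. Thus $R:X\to X$ is $1$-Lipschitz. Finally, $R(x)=z$ and $R(y)=z'$. ∎

**Lemma 2.4.** *Let $r\ge1$ be an integer. The vertices of $T_\sigma$ can be partitioned into sets of $d$-diameter at most $4r$, and these sets can be given two colors, so that distinct sets of the same color are at $d$-distance at least $r$.*

*Proof.* Fix a root $o\in T_\sigma$. Given a vertex $x$, define *checkpoints* along $[o,x]$ as follows. Put $x_0=o$. Let $x_{i+1}$ be the first vertex after $x_i$ at $d$-distance $r$ from $x_i$, if there is one. Let $n(x)$ be the index of the last checkpoint. Then $d(x_{n(x)},x)<r$.

Put $x$ and $y$ in the same set if $n(x)=n(y)=0$, or if $n(x)=n(y)=n\ge1$ and $x_{n-1}=y_{n-1}$. Each set has diameter at most $4r$. Color it by the parity of $n$.

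Let $x,y$ lie in distinct sets of the same color, with $n=n(x)\ge n(y)$. Then $n\ge1$. If $x_{n-1}$ lay on $[o,y]$, the checkpoints of $y$ would begin with $x_0,\dots,x_{n-1}$. Parity would then force $n(y)=n$, putting $x$ and $y$ in the same set.

So $x_{n-1}\notin[o,y]$. Hence both $x_{n-1}$ and $x_n$ lie on $[x,y]$, and Lemma 2.3 gives $d(x,y)\ge r$. ∎

### 2.3. Proof of Theorem B(1) and B(2)

By Lemma 2.1 we may work with $X$. Let $X_\omega$ be an asymptotic cone, defined by an ultrafilter $\omega$, basepoints, and scales $\lambda_j\to\infty$. The map $\pi$ induces a continuous map $\pi_\omega:X_\omega\to Y_\omega$ to a cone of $Y$. Since $Y$ is hyperbolic, $Y_\omega$ is an $\mathbb R$-tree.

Consider the fiber of $\pi_\omega$ over a point represented by $(\sigma_j)$. By (1), each point of this fiber has a representative $(x_j)$ with $x_j$ a vertex of $T_{\sigma_j}$. Choose one such representative for each point.

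Given $\varepsilon>0$, apply Lemma 2.4 to $T_{\sigma_j}$ with $r=\lceil\varepsilon\lambda_j\rceil$. Group two points of the fiber together when their representatives lie in the same set for $\omega$-almost every $j$. Give each group its $\omega$-almost sure color. The groups have diameter at most $4\varepsilon$, and distinct groups of the same color are at distance at least $\varepsilon$.

The open $\varepsilon/3$-neighborhoods of the groups cover the fiber with multiplicity at most two and mesh at most $5\varepsilon$. So every compact subset of a fiber has dimension at most one.

Hurewicz's theorem [HW, Theorem VI.7] says that if a continuous map $K\to K'$ of compact metric spaces has fibers of dimension at most $k$, then $\dim K\le\dim K'+k$. Compact subsets of an $\mathbb R$-tree have dimension at most one. Hence every compact $K\subset X_\omega$ satisfies
$$\dim K\le\dim\pi_\omega(K)+1\le2.$$
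A quasi-isometric embedding of $\mathbb R^3$ would give a bi-Lipschitz embedding of $[0,1]^3$ in a cone. This proves B(1).

For B(2) we use the theorem of Bell and Dranishnikov [BD, Theorem 1]. It says that $\operatorname{asdim}X\le\operatorname{asdim}Y+k$ if $\pi:X\to Y$ is a Lipschitz map from a geodesic space and, for each $R$, the preimages of $R$-balls have asymptotic dimension at most $k$ uniformly.

By (1), the preimage of the $R$-ball about $\sigma$ lies in the $(R+1)$-neighborhood of $T_\sigma$. Lemma 2.4 therefore gives the hypothesis with $k=1$. Finiteness for $\mathcal{DG}_1$ follows from [H3]. ∎

### 2.4. Proof of Theorem B(3)

The disk case is [H1, Theorem 2], so consider the sphere case. As in [H1], we push the spot along the boundary of a surface. Sections make a retraction to the arc graph unnecessary.

Let $\Sigma$ be a compact surface with one boundary component and $\pi_1\Sigma\cong F$, orientable if $g$ is even and non-orientable if $g$ is odd. In a suitable basis, its boundary class $c$ is a product of commutators or of squares. The Whitehead graph is a single cycle, so $c$ is non-separable by (W).

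The surface $\Sigma$ admits a pseudo-Anosov homeomorphism ([Th], [Pe]; see [Str] for the non-orientable cases). As $\partial\Sigma$ is connected, the induced $\varphi\in\operatorname{Out}(F)$ is fully irreducible [BH]. Fully irreducible elements act loxodromically on the free splitting graph ([BF], [HM2]), which is the sphere graph [AS].

Thus, for any system $\sigma_0$, the sequence $\sigma_j=\varphi^j\sigma_0$, $j\in\mathbb Z$, is a quasi-geodesic in $Y$. Since $\varphi$ preserves the conjugacy class of $c$ up to inversion, $c$ has the same translation length $\ell$ in all the trees $T_{\sigma_j}$.

In every tree $T_\sigma$, the nearest-point projection to the axis of $c$ is
$$\rho(x)=\operatorname{median}(c^{-1}x,x,cx).$$
It commutes with collapse maps. Applying $\rho$ to any section gives a section $\xi$ which lies on these axes. Each translate $c^k\xi$ is also a section. Define
$$\Phi:\mathbb Z^2\to X,\qquad \Phi(j,k)=c^k\xi(\sigma_j).$$
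Then
$$d\big(\Phi(j,k),\Phi(j',k')\big)\le d_Y(\sigma_j,\sigma_{j'})+\ell\,|k-k'|.$$

For the reverse bound, order each axis in the direction of translation. For a vertex $x\in T_\sigma$, let $h(x)$ be the integer $k$ with
$$c^k\xi(\sigma)\le\rho(x)<c^{k+1}\xi(\sigma).$$
Along a vertical edge, $\rho$ moves by at most one edge, so $h$ changes by at most one. A collapse map is equivariant and weakly order-preserving on the axis, so it changes $h$ by $0$ or $1$. Hence $h$ is $1$-Lipschitz on $X$.

Since $h\Phi(j,k)=k$ and $\pi\Phi(j,k)=\sigma_j$, we get
$$d\big(\Phi(j,k),\Phi(j',k')\big)\ge\max\{d_Y(\sigma_j,\sigma_{j'}),\,|k-k'|\}.$$
So $\Phi$ is a quasi-isometric embedding. ∎

## 3. Two spots

Let $p,q$ be the spots, and base $F$ at $p$. Let $E$ be the free group on two letters $s,t$. For $u,v\in E$, let $\delta(u,v)$ be the least number of conjugates of $s^{\pm1},t^{\pm1}$ whose product is $u^{-1}v$. This metric is invariant under both left and right multiplication.

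Give $\mathbb N^n=\{0,1,2,\dots\}^n$ the $\ell^1$ metric. We will construct Lipschitz maps
$$\mathbb N^n\longrightarrow\mathcal{DG}_2\longrightarrow\mathcal{SG}_2\longrightarrow(E,\delta)$$
whose composition is a quasi-isometric embedding.

### 3.1. A family of words

For $k\in\mathbb N^n$, put $|k|=\sum_i k_i$ and
$$W_k(s,t)=s^{k_1}t^{|k|}\,s^{k_2}t^{|k|}\cdots s^{k_n}t^{|k|}.$$

**Lemma 3.1.** *For all $k,k'\in\mathbb N^n$, we have $\|k-k'\|_1\le(2n+1)\,\delta(W_k,W_{k'})$.*

*Proof.* We use the description of $\delta$ by cancellation; compare [BGKM]. A *matching* of a word pairs some of its letters with inverse letters, by disjoint arcs drawn above the word.

The least number of unmatched letters depends only on the group element. Indeed, a newly inserted pair $xx^{-1}$ can be matched to itself. If we delete such a pair and both letters were matched elsewhere, we match their former partners to each other. In all other cases, deleting the pair and any incident arcs does not increase the number of unmatched letters.

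A product of $D$ conjugates of letters has a matching with $D$ unmatched letters. Put $D=\delta(W_k,W_{k'})$. Both words are positive, so a matching of $W_k^{-1}W_{k'}$ gives an order-preserving pairing of letters of $W_k$ with equal letters of $W_{k'}$. We obtain such a pairing with at most $D$ letters left over in total.

Write $y=|k|$ and $y'=|k'|$. Counting the letters $s$ gives $|y-y'|\le D$. If $y\le nD$, then
$$\|k-k'\|_1\le y+y'\le(2n+1)D.$$

Suppose $y>nD$. Let a letter in the $i$th $s$-block of $W_k$ be paired with a letter in the $j$th $s$-block of $W_{k'}$. Counting the preceding letters $t$ gives
$$|(i-1)y-(j-1)y'|\le D.$$
Hence $|i-j|\,y\le D+(j-1)D\le nD$, so $i=j$. Thus letters $s$ are paired only between corresponding blocks, and $\|k-k'\|_1\le D$. ∎

### 3.2. The map to the disk graph

**Lemma 3.2.** *There are disjoint simple closed curves $A,B\subset S$, with connected complement, which represent non-separable elements of $F$ and whose homology classes form part of a basis of $H_1(H;\mathbb Z)$.*

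*Proof.* We use a limiting argument of Kobayashi and Hempel; see [He]. Start with curves $A_0,B_0$ running once around two different handles. They have all the required properties except non-separability.

The closure $\mathcal L$ of the set of unspotted meridians is a proper subset of $\mathcal{PML}(S)$ ([Ma], [Ke]). There is a pseudo-Anosov map $\theta$ acting trivially on $H_1(S)$ [Th]. The mapping class group acts minimally on $\mathcal{PML}(S)$ [FLP]. After conjugating $\theta$, we may therefore assume that its attracting lamination $\lambda$ is not in $\mathcal L$.

We have $\theta^jA_0\to\lambda$. If infinitely many of these curves missed a meridian, a limit $\mu\in\mathcal L$ of those meridians would satisfy $i(\lambda,\mu)=0$. Since $\lambda$ is filling and uniquely ergodic, this forces $\mu=\lambda$, a contradiction. The same argument applies to $B_0$. By (L), we may take $A=\theta^jA_0$ and $B=\theta^jB_0$ for large $j$. ∎

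Commuting pushes of the two spots in disjoint subsurfaces were used in [H2]. We choose subsurfaces which face each other along *both* $A$ and $B$.

Remove thin open annuli about $A$ and $B$. The remaining connected surface has boundary curves $A^\pm,B^\pm$. In it, choose disjoint arcs joining $A^+$ to $B^+$ and $A^-$ to $B^-$. Regular neighborhoods of these two configurations are disjoint pairs of pants $Z^+$ and $Z^-$. Place $p$ in the interior of $Z^+$ and $q$ in the interior of $Z^-$.

Orient $A$ and $B$. For $C\in\{A,B\}$, let $P_C$ push $p$ around a simple loop in $Z^+$ parallel to $C^+$. Let $Q_C$ push $q$ around a simple loop in $Z^-$ parallel to $C^-$. Both pushes follow the orientation of $C$. They are supported in $Z^+$ and $Z^-$ respectively, so
$$\text{each of }P_A,P_B\text{ commutes with each of }Q_A,Q_B.\tag{2}$$

A simple arc $\beta\subset S$ from $p$ to $q$ determines a vertex $D(\beta)$ of $\mathcal{DG}_2$, whose meridian bounds a regular neighborhood of $\beta$. Fix one such arc $\alpha$, and put $D_0=D(\alpha)$. In this subsection, $d$ is the distance in $\mathcal{DG}_2$.

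The loops defining $P_C$ and $Q_C$ cobound an annulus in $S$, with $p$ on one boundary circle and $q$ on the other. Let $\alpha_C$ be a simple arc across this annulus from $p$ to $q$. Rotating the whole annulus once realizes $P_CQ_C$, so this mapping class fixes $D(\alpha_C)$. Put $K=2\max_C d(D_0,D(\alpha_C))$. For every $j\in\mathbb Z$,
$$d(P_C^{\,j}D_0,\;Q_C^{-j}D_0)=d\big((P_CQ_C)^jD_0,\;D_0\big)\le K.\tag{3}$$

**Lemma 3.3.** *For any $C_1,\dots,C_r\in\{A,B\}$, the map*
$$\Psi:\mathbb Z^r\to\mathcal{DG}_2,\qquad \Psi(j)=P_{C_1}^{j_1}\cdots P_{C_r}^{j_r}D_0,$$
*is Lipschitz.*

*Proof.* For $0\le i\le r$, put
$$\Psi_i(j)=Q_{C_r}^{-j_r}\cdots Q_{C_{i+1}}^{-j_{i+1}}\;P_{C_1}^{j_1}\cdots P_{C_i}^{j_i}D_0 .$$
Thus $\Psi_r=\Psi$. By (2), the vertices $\Psi_i(j)$ and $\Psi_{i-1}(j)$ are the images of $P_{C_i}^{j_i}D_0$ and $Q_{C_i}^{-j_i}D_0$ under the same isometry
$$Q_{C_r}^{-j_r}\cdots Q_{C_{i+1}}^{-j_{i+1}}\;P_{C_1}^{j_1}\cdots P_{C_{i-1}}^{j_{i-1}}.$$
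By (3) they are at distance at most $K$. Hence $d(\Psi(j),\Psi_i(j))\le rK$ for all $i$ and $j$.

Increasing $j_i$ by one moves $\Psi_i(j)$ by exactly $d(D_0,P_{C_i}D_0)$. It therefore moves $\Psi(j)$ by at most $2rK+d(D_0,P_{C_i}D_0)$. ∎

The $2n$ exponents of $W_k$ depend linearly on $k$. So the map
$$\Phi:\mathbb N^n\to\mathcal{DG}_2,\qquad\Phi(k)=W_k(P_A,P_B)\,D_0,$$
is Lipschitz.

For a path $\beta$ in $M$ from $p$ to $q$, write $\langle\beta\rangle=[\beta\alpha^{-1}]\in F$. Let $a,b\in F$ be the inverses of the classes of the loops defining $P_A,P_B$. For paths $\beta$ in $S$ we have $\langle P_A\beta\rangle=a\langle\beta\rangle$ and $\langle P_B\beta\rangle=b\langle\beta\rangle$. Consequently,
$$\Phi(k)=D(\beta_k)\quad\text{for an arc }\beta_k\text{ with }\langle\beta_k\rangle=W_k(a,b).\tag{4}$$

### 3.3. A noncommutative counting map

We use a version of Brooks' counting quasimorphisms which records the order of occurrences; compare [HS].

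**Lemma 3.4.** *There are a map $f:F\to E$ and a constant $K'$ such that:*

1. *$\delta(f(uv),f(u)f(v))\le K'$ for all $u,v\in F$;*
2. *$\delta(f(w),1)\le K'$ for every separable $w$;*
3. *$\delta(f(a^j),s^j)\le K'$ and $\delta(f(b^j),t^j)\le K'$ for all $j\ge0$.*

*Proof.* We first show that, in any Cayley tree of $F$, the axis of a non-separable element $c$ has uniformly bounded overlap with the axes of nontrivial separable elements.

Choose a basis for $c$ as in (W). If the axis of $w$ overlaps that of $c$ for more than one period of $c$, then the Whitehead graph of $w$ contains every adjacency of the Whitehead graph of $c$. By (W), $w$ is then non-separable. This proves the claim for that basis. An equivariant quasi-isometry between Cayley trees carries axes uniformly close to axes, and lines in a tree which stay close for a long distance have a long overlap. So the claim holds for every basis.

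Fix a basis, and let $\hat a,\hat b$ be cyclic reductions of $a,b$. By the homology condition in Lemma 3.2, the four words $\hat a^{\pm1},\hat b^{\pm1}$ are pairwise non-conjugate and are not proper powers. Consider the four bi-infinite periodic words which they define. Choose $L$ so large that any length-$L$ subword of one of them:

* determines that periodic word, and its position in it modulo the period;
* occurs in no cyclically reduced separable word.

Let $U$ and $V$ be the length-$L$ prefixes of $\hat a\hat a\cdots$ and $\hat b\hat b\cdots$. To define $f(w)$, read all length-$L$ subwords of the reduced word $w$ from left to right, allowing overlaps. Write $s^{\pm1}$ for each occurrence of $U^{\pm1}$, write $t^{\pm1}$ for each occurrence of $V^{\pm1}$, and write nothing otherwise.

Then $f(w^{-1})=f(w)^{-1}$. For a reduced concatenation $w_1w_2$, we have $f(w_1w_2)=f(w_1)\,e\,f(w_2)$ with $e$ of length less than $L$.

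For (1), write $u=u'z$ and $v=z^{-1}v'$ as reduced concatenations, with $u'v'$ reduced. Then
$$f(u)f(v)=f(u')\,e_1e_2\,f(v'),\qquad f(uv)=f(u')\,e_3\,f(v'),$$
where each $e_i$ has length less than $L$. Bi-invariance bounds the distance between these elements by $3L$.

It follows that $f(uvu^{-1})$ is within $6L$ of $f(u)f(v)f(u)^{-1}$. If $v$ is cyclically reduced and separable, then $f(v)=1$. This proves (2).

Finally, $f(\hat a^j)=s^{j'}$ with $|j-j'|\le L$. Write $a=u\hat au^{-1}$. Then $f(a^j)$ is within $7L+2\delta(f(u),1)$ of $s^j$. The same argument applies to $b$, which proves (3). ∎

### 3.4. Proof of Theorem C

For a vertex $v$ of $\mathcal{SG}_2$, define a nonempty set $\Lambda(v)\subset F$ as follows.

* If $v$ bounds a ball in $M$, that ball contains both spots. Let $\Lambda(v)$ consist of the single element $\langle\beta\rangle$, where $\beta$ joins $p$ to $q$ inside the ball.
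* Otherwise, let $\Lambda(v)$ consist of all $\langle\beta\rangle$, where $\beta$ joins $p$ to $q$, is transverse to $v$, and crosses $v$ at most once.

*If $v,v'$ are adjacent, then $\Lambda(v)\cap\Lambda(v')\ne\emptyset$.* If neither sphere bounds a ball, follow an embedded path in the dual graph of $v\cup v'$. If exactly one bounds a ball, the other misses that ball, so a path in the ball works. If both bound balls, the balls are nested, and a path in the smaller one works.

*If $u,u'\in\Lambda(v)$, then $u(u')^{-1}$ is a product of at most five separable elements.* This is clear if $v$ bounds a ball. Otherwise, $u(u')^{-1}$ is represented by a loop crossing $v$ at most twice. If $v$ separates, it gives a nontrivial splitting $F=G_1*G_2$, and the loop is a product of at most three elements of the factors. If $v$ does not separate, it gives a splitting $F=G_1*\langle z\rangle$. The loop is then a product of at most three elements of $G_1$ and two letters $z^{\pm1}$. Both factors are proper because $g\ge2$.

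Choose $u_v\in\Lambda(v)$ and put $J(v)=f(u_v)$. By Lemma 3.4(1) and (2), multiplying an element of $F$ by a separable element changes its image under $f$ by at most $2K'$. So $f(\Lambda(v))$ has diameter at most $10K'$, and
$$J:\mathcal{SG}_2\to(E,\delta)$$
is $20K'$-Lipschitz.

Let $\Phi'(k)\in\mathcal{SG}_2$ be the double of $\Phi(k)$. It bounds a ball containing $\beta_k$, so (4) gives $J\Phi'(k)=f(W_k(a,b))$. The word $W_k$ is a product of $2n$ powers. By Lemma 3.4(1) and (3),
$$\delta\big(J\Phi'(k),W_k(s,t)\big)\le4nK'.$$
Together with Lemma 3.1, this yields
$$\frac{\|k-k'\|_1}{2n+1}-8nK'\;\le\;20K'\,d_{\mathcal{SG}_2}\big(\Phi'(k),\Phi'(k')\big)\;\le\;20K'\,d_{\mathcal{DG}_2}\big(\Phi(k),\Phi(k')\big).$$

Since $\Phi$ and $\Phi'$ are Lipschitz, both are quasi-isometric embeddings of $\mathbb N^n$. Taking positive and negative parts of coordinates embeds $\mathbb Z^n$ isometrically in $\mathbb N^{2n}$. As $n$ is arbitrary, the theorem follows. ∎

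## 4. Three or more spots

Let $m\ge3$. An *arc* will mean a simple arc joining two distinct spots, with no spot in its interior. Intersection numbers count only interior points.

Fanoni, Ghaswala and McLeay [FGM] proved that the graph of such arcs is uniformly hyperbolic. We use the unicorn paths of Hensel, Przytycki and Webb [HPW] to treat arcs and meridians together.

### 4.1. Proof of Theorem D(1)

Let $\mathcal A$ be the graph whose vertices are the isotopy classes of meridians and arcs in $S$. Two vertices are adjacent if they have representatives with disjoint interiors.

**Step 1: comparison with the disk graph.** For an arc $\alpha$, let $D(\alpha)$ be the meridian bounding its regular neighborhood. A meridian disjoint from $\alpha$ is equal or adjacent to $D(\alpha)$.

Suppose that $\alpha,\beta$ have disjoint interiors. We bound the distance from $D(\alpha)$ to $D(\beta)$ in $\mathcal{DG}_m$.

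* If they have no common endpoint, the distance is at most one.
* If they have one common endpoint, a regular neighborhood of $\alpha\cup\beta$ is a disk with three spots. Its boundary is a meridian, so the distance is at most two.
* If they have two common endpoints, join a third spot to one of those endpoints by an arc whose interior misses $\alpha\cup\beta$. By the previous case, the distance is at most four.

Thus the inclusion $\mathcal{DG}_m\to\mathcal A$ has a $4$-Lipschitz left inverse, and every vertex of $\mathcal A$ is within one of its image. It suffices to prove that $\mathcal A$ is uniformly hyperbolic. Write $d$ for its distance and $\mathcal N_r$ for $r$-neighborhoods.

**Step 2: unicorn paths.** Let $\alpha,\beta$ be oriented arcs in minimal position, with different initial spots. A *unicorn arc* is an embedded union of an initial segment of $\alpha$ and an initial segment of $\beta$, meeting at an intersection point. Its endpoints are the two initial spots, so it is a vertex of $\mathcal A$.

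By [HPW, §3], the unicorn arcs together with $\alpha,\beta$ form a path $P(\alpha,\beta)$ from $\alpha$ to $\beta$. Any two arcs can be oriented to have different initial spots, so
$$d(\alpha,\beta)\le i(\alpha,\beta)+1.\tag{5}$$
If $\alpha,\beta,\gamma$ have three different initial spots, then [HPW, Lemma 3.3] gives
$$P(\alpha,\beta)\subset\mathcal N_1\big(P(\alpha,\gamma)\cup P(\gamma,\beta)\big).\tag{6}$$

We also use the following observation, in which spots are regarded as punctures.

$(*)$ *Given finitely many disjoint curves and proper arcs in a connected oriented surface, any two spots can be joined by an arc crossing each of them at most once.*

To see this, follow an embedded path in the dual graph.

We claim that, for any arc $\alpha$ and any vertex $x$ of $\mathcal A$,
$$i(\alpha,x)\le2\quad\Longrightarrow\quad d(\alpha,x)\le5.\tag{7}$$
If $x$ is an arc, use (5). If $x$ is a meridian, some component of $S\setminus x$ contains two spots, since $m\ge3$. The arc $\alpha$ meets that component in at most three pieces. By $(*)$, the component contains an arc $\gamma$ with $i(\alpha,\gamma)\le3$. Then $d(\alpha,\gamma)\le4$ and $d(\gamma,x)=1$.

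**Step 3: the hyperbolicity criterion.** The criterion of Masur–Schleimer and Bowditch [Bo, Proposition 3.1] is as follows. Suppose each pair of vertices $x,y$ of a connected graph lies in a specified connected subgraph $L(x,y)$. Suppose that, for some $h$,

* $L(x,y)\subset\mathcal N_h(L(x,z)\cup L(z,y))$ for all $x,y,z$;
* $\operatorname{diam}L(x,y)\le h$ whenever $d(x,y)\le1$.

Then the graph is hyperbolic, with a constant depending only on $h$.

Let $I(x)$ be the set of oriented arcs $\alpha$ with $i(\alpha,x)\le1$. By $(*)$, whenever $d(x,y)\le1$, every spot is the initial point of some arc in $I(x)\cap I(y)$.

Let $U(x,y)$ be the union of all paths $P(\alpha,\beta)$, where $\alpha\in I(x)$ and $\beta\in I(y)$ have different initial spots. Let $L(x,y)$ be the subgraph spanned by the vertices of $\mathcal N_5(U(x,y))$. By (7), it is connected and contains $x$ and $y$.

Given such $\alpha,\beta$ and a vertex $z$, choose $\gamma\in I(z)$ starting at a third spot. By (6),
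$$U(x,y)\subset\mathcal N_1\big(U(x,z)\cup U(z,y)\big).$$
This gives the first condition.

Now suppose $d(x,y)\le1$. Given $\alpha,\beta$, choose $\gamma\in I(x)\cap I(y)$ starting at a third spot. Every arc of $P(\alpha,\gamma)$ crosses $x$ at most twice, and every arc of $P(\gamma,\beta)$ crosses $y$ at most twice. By (6) and (7), every vertex of $U(x,y)$ is within $7$ of $x$. So the vertex set of $L(x,y)$ has diameter at most $24$. This gives the second condition, with a universal constant. ∎

### 4.2. Proof of Theorem D(2)

Choose a non-separating curve $\gamma$ which is not a meridian, and let $Z$ be its complement in the spotted surface. Every essential curve other than $\gamma$ has nonempty subsurface projection to $Z$. Disjoint curves with nonempty projections have uniformly close projections [MM2, Lemma 2.3]. Hence subsurface projection is a coarsely Lipschitz map from $\mathcal{DG}_m$ to the curve graph of $Z$.

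Let $P$ push one spot along a loop which fills $Z$, the other spots being regarded as punctures. By Kra's theorem [Kr], $P$ is pseudo-Anosov on $Z$. It therefore has positive translation length on the curve graph of $Z$ [MM1].

The map $P$ also acts isometrically on $\mathcal{DG}_m$, and it commutes with the projection. So, for any meridian $D$, the sequence $(P^jD)_{j\in\mathbb Z}$ is a quasi-geodesic in $\mathcal{DG}_m$. Since $P$ fixes $\gamma$, this sequence stays at constant distance from $\gamma$ in the curve graph of the spotted surface. ∎

### 4.3. Proof of Theorem D(3)

For any essential sphere $v$, some component of $M\setminus v$ contains two spots. Join them by an arc in that component. The boundary of a regular neighborhood of the arc is an essential sphere, equal or adjacent to $v$.

Two arcs in the $3$-manifold $M$ have disjoint interiors after a small perturbation. Step 1 of §4.1, with balls in place of disks, shows that the corresponding spheres are at distance at most four. Hence $\operatorname{diam}\mathcal{SG}_m\le6$. ∎

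A hyperbolic graph contains no quasi-isometrically embedded plane. Theorems B, C and D therefore give Theorem A.
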